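\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\MWM}{\textsc{mwm}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Tight Bounds for Weighted Matching in Sparse Networks\\ via Small Low-Diameter Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Su [PODC 2022] gave a randomized \congest{} algorithm that finds a $(1-\eps)$-approximate maximum weighted matching of an $H$-minor-free network in $\poly(\log n,1/\eps)$ rounds. Huang and Su [PODC 2023] obtained a bound of the same form deterministically, on all networks.

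We give a deterministic \congest{} algorithm for $H$-minor-free networks whose round complexity is
\[
O\left(\eps^{-1}\log^* n+\min\left\{\eps^{-2-\delta}/\log n,\ \eps^{-2}\log^6(1/\eps)\right\}\right)
\]
for any fixed $\delta>0$. Unweighted paths already require $\Omega(\eps^{-1}\log^* n)$ rounds in the \local{} model. Hence the algorithm is optimal whenever $1/\eps\le\log^{\gamma}n$ for a constant $\gamma<1$, and in this range large messages are of no help. With unbounded messages the same algorithm takes $O(\eps^{-1}\log^* n)$ rounds for every $\eps$.

For bipartite networks we attain $O(\eps^{-1}\log^* n)$ rounds in \congest{} for every $\eps$, assuming only bounded arboricity.
\end{abstract}

\section{Introduction}

In the \local{} and \congest{} models, each vertex of an $n$-vertex graph is a processor with a distinct $O(\log n)$-bit identifier. Neighbors exchange messages in synchronous rounds, and local computation is free. A message is arbitrarily long in \local{} and has $O(\log n)$ bits in \congest{}. A basic question is how much this restriction costs.

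We study the question for maximum weighted matching (\MWM). Chang and Su~\cite{CS22} showed that a $(1-\eps)$-approximate \MWM{} of a network excluding a fixed minor $H$ can be found in $\poly(\log n,1/\eps)$ rounds of \congest{} with high probability. Their theorem has since been improved in two ways. Huang and Su~\cite{HS23} removed the randomness and the excluded minor, keeping the bound $\poly(\log n,1/\eps)$. Chang~\cite{Cha23} reduced the bound to $\poly(1/\eps)\cdot\log^* n$ on $H$-minor-free networks, but only for unweighted matching.

\paragraph{Our Contribution} We determine the deterministic complexity of the weighted problem on $H$-minor-free networks, up to a constant factor, for all $1/\eps$ up to almost $\log n$. For smaller $\eps$ our bound is nearly quadratic in $1/\eps$, and for bipartite networks we give an algorithm that remains optimal.

\paragraph{Notation} Input weights are positive integers bounded by $\poly(n)$. The vertices know $n$, the parameter $0<\eps\le1/2$, and $H$ (or the arboricity bound). We write $\OPT(w)$ for the maximum weight of a matching under weights $w$ in the graph at hand, and $\oplus$ for symmetric difference. Logarithms are binary. Hidden constants may depend on $H$ or on the arboricity bound, and in Theorem~\ref{thm:main} on $\delta$.

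\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix a graph $H$ and a constant $\delta>0$. There is a deterministic \congest{} algorithm that finds a $(1-\eps)$-approximate \MWM{} of any $H$-minor-free network in
\[
O\left(\frac{\log^* n}{\eps}+\min\left\{\frac{1}{\eps^{2+\delta}\log n},\ \frac{\log^6(1/\eps)}{\eps^2}\right\}\right)
\]
rounds. This is $O(\eps^{-1}\log^* n)$ if $1/\eps\le(\log n)^{1/(1+\delta)}$. In the \local{} model, $O(\eps^{-1}\log^* n)$ rounds suffice for every $\eps$.
\end{theorem}

The second term is the time needed to collect a cluster at one vertex. In bipartite networks we avoid that step.

\begin{theorem}\label{thm:bip}
Fix $\alpha$. For every $\eps$, a $(1-\eps)$-approximate \MWM{} of a bipartite network of arboricity at most $\alpha$ can be found deterministically in $O(\eps^{-1}\log^* n)$ rounds of \congest{}.
\end{theorem}

The next bound shows that $\eps^{-1}\log^* n$ is the right answer on every class containing all paths. It is the matching version of a known bound for independent sets~\cite{CHW08,LW08,Cha23}, and we prove it only for completeness.

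\begin{theorem}\label{thm:lb}
Let $n$ be sufficiently large and $(\log n)/n\le\eps\le1/16$. Every deterministic \local{} algorithm for $(1-\eps)$-approximate matching on unweighted $n$-vertex paths takes $\Omega(\eps^{-1}\log^* n)$ rounds.
\end{theorem}

One case is left open. We do not prove or refute an $O(\eps^{-1}\log^* n)$ bound in \congest{} for non-bipartite $H$-minor-free networks when $1/\eps\ge\log^{1-o(1)}n$. Table~\ref{tab} compares the results with earlier work.

\begin{table}[ht]
\centering\small
\caption{Algorithms for $(1-\eps)$-approximate matching. All but the first are deterministic. Here $\Delta$ is the maximum degree and $W$ is the maximum weight.}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Citation & Networks & Rounds & Model\\\hline
\cite{CS22} & minor-free & $\poly(\log n,1/\eps)$ & \congest\\
\cite{HS23} & all & $\poly(\log n,1/\eps)$ & \congest\\
\cite{Cha23} & minor-free, unweighted & $\poly(1/\eps)\cdot\log^* n$ & \congest\\
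\cite{AKO18} & bipartite & $O(\eps^{-2}\log(\Delta W)+\eps^{-1}(\log^2\Delta+\log^* n))$ & \congest\\
\cite{Har19} & all & $\tilde O(\eps^{-4}\log^2\Delta)+O(\eps^{-1}\log^* n)$ & \local\\\hline
Thm.~\ref{thm:main} & minor-free & $O(\eps^{-1}\log^* n+\eps^{-2-\delta}/\log n)$ & \congest\\
Thm.~\ref{thm:main} & minor-free & $O(\eps^{-1}\log^* n)$ & \local\\
Thm.~\ref{thm:bip} & bipartite, arboricity $O(1)$ & $O(\eps^{-1}\log^* n)$ & \congest\\\hline
\end{tabular}
\end{table}

\subsection{Our Framework}

As in~\cite{CS22}, we split the network into clusters and let one vertex solve each cluster exactly. Let $k$ be about $1/\eps$. Our clusters have diameter $O(k)$ and slightly more than $k^2$ edges, so each can be collected along a tree and no expander routing is needed.

The clusters are built by alternately merging stars of clusters, as in~\cite{CHW08}, and repartitioning each merged cluster at its root. This alternation is due to Chang~\cite{Cha23}, as is the idea of refusing to merge weakly linked clusters. We additionally delete a few \emph{vertices} in every phase, chosen with respect to a measure that counts both the volume and the boundary of a cluster. This keeps all intermediate clusters small, whatever the maximum degree.

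\subsection{Applying Our Framework}

Weights cause two difficulties.

\paragraph{Total Weight} A decomposition of diameter $O(k)$ cuts a $1/k$ fraction of the total edge weight, but the total can be far larger than the optimum. We compute substitute edge costs whose sum is $O(\OPT)$. After a decomposition for these costs, each vertex moves to the cluster of a suitable neighbor. We show that \emph{every} matching then has little weight between clusters.

\paragraph{Cluster Size} A cheap cut need not leave small clusters. In a binary tree whose edge weights halve at each level, cutting a $1/k$ fraction of the weight leaves a component of size $2^{\Omega(k)}$. We therefore restrict attention to windows of weights with ratio $\poly(k)$, and sweep each window from heavy to light in $O(1/\delta)$ stages, using a new decomposition in each. An edge between clusters is \emph{frozen}: it keeps its current status in the matching. Freezing an edge costs at most the current threshold, however heavy the edge is. So each stage sees costs of ratio only $k^{O(\delta)}$.

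\subsection{Related Work}

For unweighted matching in general networks, the first \congest{} bound polynomial in $1/\eps$ and $\log n$ is due to Fischer, Mitrovi\'c, and Uitto~\cite{FMU22}. Further results are tabulated in~\cite{CS22,HS23}.

Several of our tools come from elsewhere. The heavy-to-light order is that of Duan and Pettie~\cite{DP14}, also used in~\cite{CS22,HS23}, although our analysis uses no dual variables or blossoms. Combining overlapping weight windows is the matching composition technique of Bernstein et al.~\cite{BCD25}. Removing vertices with equal neighborhoods is standard in kernelization~\cite{GHO17}, and attaching vertices to an approximate solution appears in the dominating set algorithm of~\cite{CHW08}.

The bipartite algorithm uses Chen's weighted version~\cite{Che26} of Solomon's sparsifier~\cite{Sol18}, the extragradient method~\cite{Nem04}, and bitwise rounding~\cite{Fis17,AKO18}. Related first-order methods were applied to streaming matching in~\cite{AJJ22}. What we add there is a choice of norm, and of places to cut during rounding, that loses no logarithmic factor.

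\subsection{Organization}

Section~\ref{sec:part} constructs the decomposition. Sections~\ref{sec:mwm}, \ref{sec:bip}, and~\ref{sec:lb} prove Theorems~\ref{thm:main}, \ref{thm:bip}, and~\ref{thm:lb}, respectively.

\section{Graph Partitioning}\label{sec:part}

We use the following known properties of graphs with an excluded minor.

\begin{lemma}\label{lem:known}
For each $H$ there is an integer $\alpha\ge1$ such that every simple $H$-minor-free graph $G=(V,E)$ satisfies the following.
\begin{enumerate}
\item[(a)] $G$ has arboricity at most $\alpha$, and hence an orientation of out-degree at most $\alpha$~\cite{Tho01}.
\item[(b)] For any nonnegative vertex weights, one can delete $O(\sqrt{|V|})$ vertices so that each remaining component has at most half of the total weight~\cite{AST90}.
\item[(c)] For any nonnegative edge costs and any $t\ge1$, one can partition $V$ into sets inducing connected subgraphs of diameter $O(t)$ so that the edges between sets have at most a $1/t$ fraction of the total cost~\cite{AGMW10,AGGNT19}.
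\item[(d)] For any $Z\subseteq V$, there are $O(|Z|)$ distinct nonempty sets $N(u)\cap Z$ with $u\notin Z$~\cite{GHO17}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:divide}
Let $G=(V,E)$ be $H$-minor-free with vertex weights $\omega\ge1$, and let $S\ge1$. One can delete $O(\omega(V)/\sqrt S)$ vertices so that each remaining component has weight at most $S$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:known}(b) recursively to components of weight more than $S$. For each $j\ge0$, the components encountered with weight in $(2^jS,2^{j+1}S]$ are pairwise disjoint. There are at most $\omega(V)/(2^jS)$ of them, and each loses $O(\sqrt{2^jS})$ vertices. Sum over $j$.
\end{proof}

\subsection{Routing}

\begin{lemma}\label{lem:gather}
Let $2\le S\le\poly(n)$, and let a rooted tree of depth $D$ contain a vertex set $U$. Suppose that a subgraph on $U$ has $O(S)$ vertices and edges, each with an $O(\log S)$-bit label. In $O(D+1+S\log S/\log n)$ rounds, the root can learn this labeled graph up to renaming of vertices and return $O(\log S)$ bits to each of its vertices and edges. In \local{}, $O(D+1)$ rounds suffice.
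\end{lemma}
\begin{proof}
Rename $U$ as $1,\dots,|U|$ using subtree counts, and let neighbors exchange their new names. The graph is now a list of $O(S)$ records of $O(\log S)$ bits. One message holds $b=\Omega(\log n/\log S)$ records, where $b\ge1$. In each round, every vertex forwards as many records as it can to its parent. By induction, after round $r$ a vertex of height $h$ has forwarded either all records of its subtree or at least $b(r-h)$ of them. The answers return by a pipelined broadcast.
\end{proof}

We also need a standard procedure for graphs of maximum degree two.

\begin{lemma}\label{lem:paths}
Consider a network of paths and cycles whose nodes have nonnegative $O(\log n)$-bit costs, and let $L\ge1$. In $O(L\log^* n)$ rounds one can select nodes with at most a $1/L$ fraction of the total cost whose removal leaves components of $O(L)$ nodes.
\end{lemma}
\begin{proof}
We maintain a partition into intervals, starting with singletons at step $0$. After step $j$, each interval has fewer than $2^{j+1}$ nodes, and has at least $2^j$ nodes unless it is a whole component. In a component with several intervals, step $j+1$ finds a maximal matching between consecutive intervals and joins each unmatched interval to a matched neighbor. It then recuts each group into intervals with sizes in $[2^{j+1},2^{j+2})$. This takes $O(2^j\log^* n)$ rounds~\cite{CV86,GPS88}. After $\lceil\log L\rceil$ steps, select the cheapest node of each interval that has at least $L$ nodes.
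\end{proof}

\subsection{Small Clusters of Low Diameter}

Given edge costs $c$, let $\vol(v)$ be the total cost of the edges at $v$, and let $\vol(A)=\sum_{v\in A}\vol(v)$.

\begin{theorem}\label{thm:part}
Let $G=(V,E)$ be $H$-minor-free, without isolated vertices, and with positive integer edge costs of total $m\le\poly(n)$. Let $2\le k\le S\le\poly(n)$. In
\[
O(k\log^* n+S\log S\log k/\log n)
\]
rounds one can deterministically find $X\subseteq V$ and a partition of $V\setminus X$ into clusters with the following properties.
\begin{description}
\item[Deleted Vertices:] $|X|=O(m\log k/\sqrt S)$.
\item[Inter-cluster Edges:] The edges joining two different clusters have total cost at most $m/k$.
\item[Clusters:] Each cluster $A$ has $\vol(A)\le2S$ and a rooted spanning tree of depth $O(k)$.
\end{description}
The vertices need not know $m$. In \local{}, $O(k\log^* n)$ rounds suffice.
\end{theorem}

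\begin{proof}
Let $c(A,B)$ be the cost of the edges between clusters $A$ and $B$. Let $\partial(A)=\sum_{B\ne A}c(A,B)$ and $\Phi=\frac12\sum_A\partial(A)$. Edges to $X$ count toward volumes but not toward $\partial$ or $\Phi$. For a parameter $d\ge1$, define the \emph{mass}
\[
\mu_d(A)=\vol(A)+d\cdot\partial(A).
\]
We maintain three invariants: $\Phi\le m/d$, every cluster has $\mu_d(A)\le2S$, and every cluster has a rooted spanning tree of depth $O(d)$. A cluster is named by the identifier of its root. The first invariant gives
\begin{equation}\label{eq:mass}
\sum_A\mu_d(A)\le2m+2d\Phi\le4m.
\end{equation}

Initially $d=1$, the set $X$ consists of the at most $2m/S$ vertices of volume more than $S$, and the other vertices are singleton clusters. Put $K=16\alpha$. The following phase replaces $d$ by $d'=d/(1-\frac1{8\alpha})\le8d/7$. We stop once $d\ge k$.

\begin{enumerate}
\item Each cluster $A$ considers a cluster $B$ maximizing $c(A,B)$. If $c(A,B)\ge\mu_d(A)/(Kd)$, it creates an arc $A\to B$ of weight $c(A,B)$.
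\item Label each cluster a \emph{leaf} or a \emph{center} so that arcs from leaves to centers carry at least a quarter of the arc weight. Merge along these arcs. Call the resulting sets, including unmerged clusters, \emph{groups}.
\item Let $b(v)$ be the cost of the edges from $v$ to other groups, and put $\omega(v)=\vol(v)+d\cdot b(v)$. In each group, apply Lemma~\ref{lem:divide} with $\omega$ and add the deleted vertices to $X$. Partition each remaining component by Lemma~\ref{lem:known}(c) with $t=Kd$. These sets are the new clusters.
\end{enumerate}

\paragraph{The Invariants} Clusters are connected, so the simple graph of adjacent clusters is $H$-minor-free. Orienting it with out-degree at most $\alpha$ shows that $\sum_A\max_Bc(A,B)\ge\Phi/\alpha$. By~\eqref{eq:mass}, the arcs of Step~1 have total weight at least $\Phi/\alpha-4m/(Kd)$. Step~2 reduces $\Phi$ by at least a quarter of this, and Step~3 adds at most $m/(Kd)$. The new value of $\Phi$ is therefore at most
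\[
\Big(1-\frac1{4\alpha}\Big)\frac md+\frac{2m}{Kd}=\frac m{d'}.
\]
Let a new cluster $A$ lie in the component $C$ of Step~3. The edges cut inside $C$ cost at most $\vol(C)/(Kd)$, so
\[
\mu_{d'}(A)\le\tfrac87\big(\omega(C)+\vol(C)/K\big)\le2S.
\]
The depth bound comes directly from Lemma~\ref{lem:known}(c), so its constant does not grow from phase to phase.

There are $O(\log k)$ phases. Since $\sum_v\omega(v)\le4m$ by~\eqref{eq:mass}, each deletes $O(m/\sqrt S)$ vertices. This proves the three properties.

\paragraph{Implementation} In Step~1 only clusters $B$ with $c(A,B)\ge\partial(A)/K$ matter. We find them by the Misra--Gries method~\cite{MG82}. Going up the tree of $A$, each vertex adds up the weighted lists of cluster names received from its children and from its own inter-cluster edges. While more than $K$ names have positive weight, it takes $K+1$ of them and subtracts the smallest of their weights from each. Any one name loses at most $\partial(A)/(K+1)$ in total, so all relevant names reach the root. A second pass finds the exact values for these at most $K$ names. This takes $O(d)$ rounds.

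For Step~2, properly color the arc graph, which has out-degree at most one, with six colors~\cite{CV86,GPS88}. This takes $O(\log^* n)$ steps, in each of which a cluster reads the color of its out-neighbor. Uniformly random labels would capture a quarter of the arc weight in expectation. Fix the labels one color at a time by conditional expectations. Each decision needs one sum over the boundary edges of the cluster. So Step~2 takes $O(d\log^* n)$ rounds.

For Step~3, consider a group with center $B$. By the condition in Step~1, its clusters have total mass at most
\[
\mu_d(B)+Kd\cdot\partial(B)\le2(K+1)S.
\]
Thus every group has $O(S)$ vertices and edges, and the integers $c(e)$, $\vol(v)$, $b(v)$ in it are $O(S)$. Joining the trees of its clusters gives a tree of depth $O(d)$. By Lemma~\ref{lem:gather}, the root performs Step~3 and distributes breadth-first trees of the new clusters in $O(d+S\log S/\log n)$ rounds. The values of $d$ sum to $O(k)$, which gives the stated time.
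\end{proof}

\section{Maximum Weighted Matching}\label{sec:mwm}

\subsection{Preliminaries}

This subsection assumes only that the arboricity is at most $\alpha$.

\begin{lemma}\label{lem:count}
For any vertex set $Z$, at most $|Z|$ vertices outside $Z$ have more than $2\alpha$ neighbors in $Z$.
\end{lemma}
\begin{proof}
If there are $b$ such vertices, counting their edges to $Z$ gives $2\alpha b\le\alpha(b+|Z|)$.
\end{proof}

\paragraph{Heads and Tails} Let $p\ge1$ be edge weights. The \emph{class} of an edge $e$ is $\lceil\log p(e)\rceil$. Its \emph{head} is the endpoint with more incident edges of that class, with ties broken by identifier. The other endpoint is its \emph{tail}. The edge is \emph{crowded} if its tail has more than $2\alpha$ incident edges of that class. Let $y(v)$ be the largest $2^i$ such that $v$ is the head of an edge of class $i$, or $0$ if there is none. All of this takes $O(1)$ rounds to compute, and $\max\{y(u),y(v)\}\ge p(uv)$ for every edge $uv$.

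\begin{lemma}\label{lem:heads}
Both $\sum_vy(v)$ and the total weight of the crowded edges are $O(\OPT(p))$.
\end{lemma}
\begin{proof}
Consider the subgraph of class-$i$ edges. Let $\nu_i$ be its matching number, and let $C$ be a vertex cover of size $2\nu_i$. By Lemma~\ref{lem:count}, at most $2|C|$ vertices have degree more than $2\alpha$ in it, so at most $2\alpha|C|$ of its edges are crowded. A head outside $C$ of degree at most $2\alpha$ has a neighbor in $C$ of degree at most $2\alpha$. There are at most $2\alpha|C|$ such heads, and hence $O(\nu_i)$ heads in all.

It remains to bound $\sum_i2^i\nu_i$. The greedy matching $\Gamma$, built in order of decreasing weight, has at least $\nu_i/2$ edges of class at least $i$. Hence
\[
\sum_i2^i\nu_i\le2\sum_{e\in\Gamma}\sum_{i=0}^{\lceil\log p(e)\rceil}2^i\le8p(\Gamma).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

The parameters are an integer $k\ge6$ and a power of two $\Lambda$ with $2\le\Lambda\le2k$. We may assume $k\le n$, since otherwise every component can be collected and solved exactly in $O(n)=O(k)$ rounds. Put
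\[
q=\lceil6\log k/\log\Lambda\rceil,\qquad S=(k\Lambda\lceil\log k\rceil)^2.
\]
Hidden constants in this section do not depend on $k$ or $\Lambda$. Let $\hat w$ denote the input weights.

\paragraph{Windows} For each integer $j\ge0$, the \emph{window} $E_j$ consists of the edges with $\hat w(e)\in[k^{3j-1},k^{3j+4})$. We compute a matching $M_j\subseteq E_j$ for all $j$ in parallel. Inside $E_j$ we use the rounded weights
\[
w(e)=\lfloor\hat w(e)/k^{3j-2}\rfloor\in[k,k^6).
\]
Start with $M=\emptyset$, run the following stage for $\lambda=\Lambda^q,\Lambda^{q-1},\dots,\Lambda$, and let $M_j$ be the final $M$.

\paragraph{A Stage} At the start, all edges of $M$ have $w(e)>\lambda$. Put $\lambda'=\lambda/\Lambda$. Let $G_1$ consist of the edges of the window with $w(e)>\lambda'$, and give them \emph{prices}
\[
p(e)=\min\{w(e),\lambda\}/\lambda'\in(1,\Lambda].
\]
\begin{enumerate}
\item \textbf{Levels.} Compute $y$ for $G_1$ and $p$. For $0\le i\le\log\Lambda$, let $Z_i=\{v:y(v)\ge2^i\}$. The set $Z_0$ is a vertex cover of $G_1$.

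\item \textbf{Twins.} For each $v\in Z_0$ and each set $T$ with $|T|\le2\alpha$, consider the edges from $v$ to vertices outside $Z_0$ whose neighborhood is $T$. Keep the $2\alpha$ heaviest under $w$, and drop the others unless they belong to $M$. Let $G_2$ be the resulting graph without isolated vertices. From now on, neighborhoods are taken in $G_2$.

\item \textbf{Costs.} Call $u$ \emph{$i$-small} if $u\notin Z_i$ and $1\le|N(u)\cap Z_i|\le2\alpha$. For such $u$, let $r_i(u)$ be the $i$-small vertex of least identifier that has the same neighbors in $Z_i$. For any other $u$, let $r_i(u)=u$. An edge is \emph{$i$-protected} if it can be written as $uv$ with $v\in Z_i$ and $r_i(u)=u$. Set
\[
c(e)=1+\sum_{i:\ e\text{ is $i$-protected}}2^i.
\]

\item \textbf{Parts.} Apply Theorem~\ref{thm:part} to $G_2$ with $c$, $k$, and $S$. Each $u\notin X$ chooses a vertex $a(u)\in(N(u)\cup\{u\})\setminus X$ with the largest value of $y$. For each cluster $A$, define the \emph{part} $V_A=\{u\notin X:a(u)\in A\}$. Let $F$ be the set of edges of $G_2$ not contained in a part. These are the frozen edges.

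\item \textbf{Optimization.} Replace $M$ by a matching $M'$ of $G_2$ that maximizes $\sum_{e\in M'}(w(e)-\lambda')$ subject to $M'\cap F=M\cap F$.
\end{enumerate}

\paragraph{Combining the Windows} Simultaneously for all $j$, discard each edge of $M_j$ that shares a vertex with an edge of $M_{j+2}\cup M_{j+4}\cup\cdots$. The surviving edges of the even windows form a matching, as do those of the odd windows. Their union consists of paths and cycles. Apply Lemma~\ref{lem:paths} to its line graph with costs $\hat w$ and $L=k$, delete the selected edges, and output an optimal matching of each remaining component.

\subsection{The Analysis}

We first consider one stage. Let $P=\OPT(p)$ in $G_1$.

\begin{lemma}\label{lem:cost}
The graph $G_2$ contains an optimal matching of $G_1$ for the weights $w-\lambda'$. Its total cost is $O(P)$.
\end{lemma}
\begin{proof}
Suppose an optimal matching uses a dropped edge $vu$, where $u\notin Z_0$ has neighborhood $T$ in $G_1$. The vertex $v$ kept $2\alpha$ edges, at least as heavy, to other vertices with neighborhood $T$. At most $|T|-1<2\alpha$ of those vertices are matched, so we can rematch $v$ to a free one. Repeating this proves the first claim.

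By Lemma~\ref{lem:count}, at most $2\alpha|Z_0|$ edges of $G_1$ are not considered in Step~2. By Lemma~\ref{lem:known}(d), only $O(|Z_0|)$ sets $T$ occur, and each accounts for at most $4\alpha^2$ kept edges outside $M$. Also $|M|\le|Z_0|$. Thus $G_2$ has $O(|Z_0|)$ edges.

Likewise, at most $2\alpha|Z_i|$ of the $i$-protected edges have no $i$-small endpoint, and each of the $O(|Z_i|)$ $i$-small vertices with $r_i(u)=u$ lies on at most $2\alpha$ of them. By Lemma~\ref{lem:heads}, the total cost is $O(\sum_i2^i|Z_i|)=O(\sum_vy(v))=O(P)$.
\end{proof}

\begin{lemma}\label{lem:frozen}
Every matching $Q$ of $G_2$ satisfies $p(Q\cap F)=O(P/k)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:part} and Lemma~\ref{lem:cost}, the inter-cluster edges cost $O(P/k)$, and $\Lambda|X|=O(P/k)$. The edges of $Q$ that touch $X$ have total price at most $\Lambda|X|$.

Let $e=uv$ be any other edge of $Q\cap F$, named so that $y(v)=2^i\ge p(e)$. Call $i$ its level. Since $v$ was a candidate for both $a(u)$ and $a(v)$, these two vertices lie in $Z_i\setminus X$. They lie in different clusters because $e\in F$. Put $r=r_i(u)$ and consider the sequence
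\[
a(v),\ v,\ r,\ a(u).
\]
Consecutive entries are equal or joined by an $i$-protected edge. For the first pair, both vertices lie in $Z_i$. For the other pairs, note that $r_i(r)=r$ and $N(r)\cap Z_i=N(u)\cap Z_i$. This set contains $v$, and it contains $a(u)$ unless $a(u)=u$. In the latter case $u\in Z_i$, so $r=u=a(u)$.

If $r\in X$, charge $e$ to the pair $(i,r)$. Otherwise the sequence contains an $i$-protected inter-cluster edge $f$, which is incident to $v$ or $r$. Charge $e$ to $(i,f)$.

Fix $i$ and a vertex $z$. At most one edge of $Q$ has $v=z$. At most $2\alpha$ edges of level $i$ have $r=z$: if $z$ is $i$-small then $v\in N(z)\cap Z_i$, and otherwise $u=z$. So every pair receives $O(1)$ charges, each of price at most $2^i$. Summing over $i$, a vertex of $X$ receives $O(\Lambda)$ and an inter-cluster edge $f$ receives $O(c(f))$.
\end{proof}

Write $w_\lambda(e)=w(e)-\lambda$ and $\gap_\lambda(M)=\OPT(w_\lambda)-w_\lambda(M)$, where the optimum is taken in the window. The next lemma shows that errors only add up over the stages.

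\begin{lemma}\label{lem:stage}
In every stage, $\gap_{\lambda'}(M')\le\gap_\lambda(M)+O(\OPT(w)/k)$.
\end{lemma}
\begin{proof}
Note that $\lambda'P\le\OPT(w)$. Edges outside $G_1$ have $w_{\lambda'}\le0$, so by Lemma~\ref{lem:cost} some matching of $G_2$ attains $\OPT(w_{\lambda'})$. Remove from it the frozen edges with $w(e)\le\lambda$, and call the result $Q$. Each removed edge has $w(e)=\lambda'p(e)$, so Lemma~\ref{lem:frozen} gives
\[
w_{\lambda'}(Q)\ge\OPT(w_{\lambda'})-O(\OPT(w)/k).
\]
Let $R$ be the union of the components of $M\oplus Q$ that contain a frozen edge, and let $t$ be their number. Each frozen edge of $M\cup Q$ has $\lambda'p(e)=\lambda$. Applying Lemma~\ref{lem:frozen} to $M$ and to $Q$ gives $\lambda t=O(\OPT(w)/k)$.

The matching $Q\oplus R$ agrees with $M$ on $F$, so $w_{\lambda'}(M')\ge w_{\lambda'}(Q\oplus R)$. Finally,
\begin{align*}
w_{\lambda'}(Q)-w_{\lambda'}(Q\oplus R)
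&=w_\lambda(R\cap Q)-w_\lambda(R\cap M)+(\lambda-\lambda')\big(|R\cap Q|-|R\cap M|\big)\\
&\le\gap_\lambda(M)+\lambda t.
\end{align*}
The inequality holds because $M\oplus R$ is a matching and each component has at most one more edge of $Q$ than of $M$.
\end{proof}

Let $\OPT_j$ be the optimum of $E_j$ under $\hat w$. The first stage starts with gap zero, since $\Lambda^q\ge k^6$. The last stage has $\lambda'=1$, and $w_1\ge(1-1/k)w$. Rounding $\hat w$ loses at most another factor $1-1/k$. Hence
\begin{equation}\label{eq:window}
\hat w(M_j)\ge(1-O(q/k))\OPT_j.
\end{equation}
It remains to analyze the combination. We prove the form of matching composition~\cite{BCD25} that we need.

\begin{lemma}\label{lem:combine}
The output has weight at least $(1-O(q/k))\OPT(\hat w)$.
\end{lemma}
\begin{proof}
In this proof all weights are $\hat w$, and $\OPT=\OPT(\hat w)$. An edge $f\in M_j$ causes at most two edges to be discarded from each of $M_{j-2},M_{j-4},\dots$. Their total weight is at most $3\hat w(f)/k$. The same argument applies to optimal matchings of the windows, and since $k\ge6$ it shows that $\sum_j\OPT_j\le4\OPT$. So discarding loses $O(\OPT/k)$, and Lemma~\ref{lem:paths} loses at most $2\OPT/k$. It suffices to find a matching of weight $(1-O(q/k))\OPT$ inside $\bigcup_jM_j$.

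Start with an optimal matching $Q=M^*$, and modify it for $j=0,1,\dots$ as follows. A \emph{target} is an edge of $Q\setminus M_j$ with weight in $[k^{3j},k^{3j+3})$. An edge of $Q$ is \emph{light} if its weight is below the window $E_j$, and \emph{heavy} if it is above. A \emph{segment} is a component of $(Q\cap E_j)\oplus M_j$ that contains a target. A light or heavy edge can meet a segment only if the segment is a path, and only at an end. Treat all ends simultaneously:
\begin{itemize}
\item If the end meets a light edge, delete that edge from $Q$.
\item If the end meets a heavy edge, delete from $Q$ the target nearest to this end. Trim off the portion of the segment from this end up to and including that target.
\end{itemize}
Let $R$ be the union of the trimmed segments, and replace $Q$ by $Q\oplus R$. This is a matching, because every remaining edge of $Q$ that meets $R\cap M_j$ belongs to $R$. It contains no target, and all new edges come from $M_j$. So in the end $Q\subseteq\bigcup_jM_j$.

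There are three kinds of loss. First, every edge of $M_j$ that meets an edge of $R\setminus M_j$ belongs to $R$, since a trimmed portion ends with a target. So $M_j\oplus R$ is a matching in $E_j$, and the exchange along $R$ loses at most $\OPT_j-\hat w(M_j)$. Second, a light edge weighs at most $1/k$ times any target, so the deleted light edges weigh at most $2\OPT_j/k$. By~\eqref{eq:window}, these two losses sum over $j$ to $O(q/k)\OPT$.

Third, a heavy edge $f$ causes at most two targets to be deleted for each $j$ with $k^{3j+4}\le\hat w(f)$. Their weight, summed over $j$, is at most $3\hat w(f)/k$. All such edges $f$ lie in $M^*\cup\bigcup_jM_j$, which has weight at most $5\OPT$.
\end{proof}

\subsection{Implementation and Running Time}

A window communicates only along its own edges, and each edge lies in at most two windows. So it is enough to consider one window.

In Steps~2 and~3 of a stage, a vertex with at most $2\alpha$ relevant neighbors sends their list to each of them. A receiver hears from all vertices having that list, so it can select the heaviest edges or the least identifier. Steps~1--3 thus take $O(\log\Lambda)$ rounds.

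In Step~5, each part $V_A$ solves an independent \MWM{} instance on $G_2[V_A]$ with the endpoints of $M\cap F$ removed. We have $|V_A|\le|A|+\vol(A)=O(S)$, so this graph has $O(S)$ edges. Its weights have $O(\log k)$ bits. Extend the tree of $A$ by the edges $ua(u)$ for $u\in V_A\setminus A$. The extended trees have depth $O(k)$, and each edge lies in at most two of them. Hence Lemma~\ref{lem:gather} applies to all parts in parallel.

Combining the windows takes $O(k\log^* n)$ rounds, as the last components have $O(k)$ edges. By Theorem~\ref{thm:part}, the total number of rounds is
\begin{equation}\label{eq:time}
O\big(qk\log^* n+qk^2\Lambda^2\log^4k/\log n\big),
\end{equation}
and the second term is absent in \local{}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta\le1$. Let $\Lambda$ be the least power of two that is at least $k^{\delta/4}$, so that $q\le\lceil24/\delta\rceil$. By Lemma~\ref{lem:combine}, some $k=\Theta(1/\eps)$ gives a $(1-\eps)$-approximation. Then~\eqref{eq:time} is $O(\eps^{-1}\log^* n+\eps^{-2-\delta}/\log n)$. This also proves the claim about \local{}.

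Now consider the other term of the minimum. If $1/\eps\le\sqrt{\log n}$, the bound just proved with $\delta=1$ is already $O(\eps^{-1}\log^* n)$. Otherwise $\log^* n=O(\log(1/\eps))$. Take $\Lambda=2$ and $k=\Theta(\eps^{-1}\log(1/\eps))$, so that $q=O(\log k)=O(\log n)$. Lemma~\ref{lem:combine} again gives a $(1-\eps)$-approximation, and~\eqref{eq:time} is $O(\eps^{-2}\log^6(1/\eps))$.
\end{proof}

\section{Bipartite Networks}\label{sec:bip}

Let $G$ be bipartite, with weights $w$ and arboricity at most an integer $\alpha$. Let $k=\Theta(1/\eps)$ be a sufficiently large integer. As before, we may assume $k\le n$. A \emph{fractional matching} is a vector $x\ge0$ whose \emph{load} $\sum_{e\ni v}x_e$ is at most one at each vertex $v$. Since $G$ is bipartite, its value $w\cdot x$ is at most the integral optimum. For any $x\ge0$, write $\theta_x(v)=\sum_{e\ni v}w(e)x_e$.

\subsection{Preliminaries}

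Put $d=\alpha(k+1)$, and break ties between weights by identifiers. Each vertex marks its $d$ heaviest edges, or all its edges if it has fewer. We keep the edges marked by both endpoints. The following lemma and its proof idea are from~\cite{Che26}.

\begin{lemma}\label{lem:sparsify}
The kept edges contain a matching of weight at least $(1-1/k)\OPT(w)$.
\end{lemma}
\begin{proof}
Orient $G$ with out-degree at most $\alpha$. For each edge of an optimal matching, put a unit of mass on it if it is kept. Otherwise give the unit to an endpoint that did not mark it. In each step, every vertex holding mass spreads it evenly over its marked incoming edges, of which there are at least $d-\alpha$. Mass on a kept edge stays there. Mass on any other edge passes to the endpoint that did not mark that edge. Mass moves only to heavier edges, so the process ends.

By induction, in step $s$ at most $(\alpha/(d-\alpha))^s=k^{-s}$ mass arrives on the outgoing edges of any vertex. So the final loads are at most $\sum_{s\ge0}k^{-s}$. Scaling by $1-1/k$ gives a fractional matching of the required value.
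\end{proof}

From now on $G=(V,E)$ is the graph of kept edges and $\OPT$ is its optimum. A greedy edge coloring shows that $w(E)\le2d\cdot\OPT$. Put $J=\lceil\log(2dk)\rceil=O(\log k)$ and $\zeta=2^{-J}$, so that $\zeta w(E)\le\OPT/k$.

\subsection{The Fractional Solution}

\begin{lemma}\label{lem:frac}
In $O(k)$ rounds one can find a fractional matching of value $(1-O(1/k))\OPT$ whose entries are multiples of $\zeta$.
\end{lemma}
\begin{proof}
Compute heads and tails for the weights $w$. For each edge $e$, the tail holds variables $f_e$ and $z_e$, and the head holds a variable $h_e$. Let $\mathcal D$ be the set of points $(f,h,z)$ with entries in $[0,1]$ such that, at each vertex, the $f$- and $h$-variables it holds sum to at most one. Define
\[
\mathcal L(f,h,z)=\sum_ew(e)\big(h_e-z_e(h_e-f_e)\big),\qquad
\|(f,h,z)\|^2=\sum_ew(e)(f_e^2+h_e^2+z_e^2).
\]
We use the inner product of this norm. The projection $\Pi$ onto $\mathcal D$ can be computed by each vertex on its own. Let $g$ be the map with coordinates
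\[
g(f,h,z)_e=(-z_e,\ z_e-1,\ f_e-h_e).
\]
It is $\sqrt2$-Lipschitz. For $u=(f,h,z)$ and $b=(f',h',z')$, expanding gives
\begin{equation}\label{eq:bilinear}
\langle g(u),u-b\rangle=\mathcal L(f',h',z)-\mathcal L(f,h,z').
\end{equation}

\paragraph{The Iteration} Starting from $a=0$, repeat $k$ times:
\[
u=\Pi(a-g_1/2),\qquad a'=\Pi(a-g_2/2),\qquad a\leftarrow a'.
\]
Here $g_1$ and $g_2$ approximate $g(a)$ and $g(u)$ to within $\zeta$ in each coordinate, so an iteration takes $O(1)$ rounds. For any $b\in\mathcal D$, the optimality conditions of the two projections give
\begin{align*}
\langle g_2,a'-b\rangle&\le\|a-b\|^2-\|a'-b\|^2-\|a-a'\|^2,\\
\langle g_1,u-a'\rangle&\le\|a-a'\|^2-\|u-a'\|^2-\|a-u\|^2.
\end{align*}
Moreover,
\[
\langle g_2-g_1,u-a'\rangle\le\tfrac14\|g_2-g_1\|^2+\|u-a'\|^2\le\|a-u\|^2+\|u-a'\|^2+O(\zeta w(E)).
\]
Adding the three inequalities and replacing $g_2$ by $g(u)$ yields
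\[
\langle g(u),u-b\rangle\le\|a-b\|^2-\|a'-b\|^2+O(\zeta w(E)).
\]

Let $\bar f,\bar h$ be the averages of the first two components of the points $u$, rounded down to multiples of $\zeta$. Take $b=(\chi,\chi,z)$, where $\chi$ is the indicator of an optimal matching. Then $\mathcal L(\chi,\chi,\cdot)=\OPT$ and $\|b\|^2=2\OPT+\sum_ew(e)z_e^2$. Averaging over the iterations and using~\eqref{eq:bilinear}, we get, for every $z\in[0,1]^E$,
\begin{equation}\label{eq:regret}
\mathcal L(\bar f,\bar h,z)\ge\OPT-O\Big(\OPT+\sum_ew(e)z_e^2\Big)\Big/k.
\end{equation}

\paragraph{Restoring Feasibility} Put $x=\bar h$, $\theta=\theta_{\bar h}$, and $s_e=\max\{0,\bar h_e-\bar f_e\}$. Let $\theta_e$ be the value of $\theta$ at the tail of $e$. The $h$-variables at a vertex sum to at most one, so Lemma~\ref{lem:heads} gives $\sum_v\theta(v)=2w\cdot\bar h\le2\sum_vy(v)=O(\OPT)$.

First lower $x_e$ by $s_e$ on each edge with $w(e)\le\theta_e$. The load at $v$ is now at most $1+o_v$, where $o_v$ is the sum of $s_e$ over the other edges with tail $v$. Then divide each $x_{uv}$ by $(1+o_u)(1+o_v)$. The result is a fractional matching, and the division loses at most $\sum_vo_v\theta(v)$. Its value is therefore at least
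\[
w\cdot\bar h-\sum_e\min\{w(e),\theta_e\}s_e=\mathcal L(\bar f,\bar h,z),
\]
where $z_e=\min\{1,\theta_e/w(e)\}$ if $s_e>0$, and $z_e=0$ otherwise.

For this $z$, the crowded edges contribute $O(\OPT)$ to $\sum_ew(e)z_e^2$ by Lemma~\ref{lem:heads}. A vertex $v$ is the tail of at most $2\alpha$ uncrowded edges of each class. They contribute
\[
O\Big(\sum_i\min\{2^i,\theta(v)\}^2/2^i\Big)=O(\theta(v)).
\]
Thus $\sum_ew(e)z_e^2=O(\OPT)$, and~\eqref{eq:regret} gives the claimed value. Rounding $x$ down to multiples of $\zeta$ loses at most $\OPT/k$.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
Let $x$ be a fractional matching whose entries are multiples of $\eta=2^{-i}$, where $1\le i\le J$, and let $L\ge1$. In $O(L\log^* n)$ rounds one can find a fractional matching of value at least $(1-8\alpha\eta/L)\,w\cdot x$ whose entries are multiples of $2\eta$.
\end{lemma}
\begin{proof}
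Call $e$ \emph{odd} if $x_e/\eta$ is odd. Each vertex pairs up its odd edges, leaving at most one unpaired. This arranges the odd edges into open and closed trails. Closed trails have even length because $G$ is bipartite.

Give each odd edge $uv$ the cost $\min\{\theta_x(u),\theta_x(v)\}$. An orientation of out-degree at most $\alpha$ shows that the total cost is at most $\alpha\sum_v\theta_x(v)=2\alpha\,w\cdot x$. Apply Lemma~\ref{lem:paths} with the odd edges as nodes and the pairs as links. The trails are edge-disjoint, so they can be simulated in parallel. For each selected edge, break its pair, if any, at the endpoint with smaller $\theta_x$. If $b(v)$ pairs are broken at $v$, then
\[
\sum_vb(v)\theta_x(v)\le2\alpha\,w\cdot x/L.
\]
All trails now have length $O(L)$. Along each, alternately add and subtract $\eta$, using whichever of the two patterns does not decrease the value. All entries become nonnegative multiples of $2\eta$, and none more than doubles.

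An intact pair does not change the load at its vertex. A vertex with an odd number of odd edges had load at most $1-\eta$. So the new load at $v$ exceeds one by at most $2\eta b(v)$, and any excess is a multiple of $2\eta$. Each vertex removes its excess from its edges in order of increasing weight. If both endpoints reduce an edge, apply the larger reduction.

At an overloaded vertex $v$, the average weight per unit of load is at most $2\theta_x(v)$. Removing the lightest units therefore costs at most $4\eta b(v)\theta_x(v)$. Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Apply Lemmas~\ref{lem:sparsify} and~\ref{lem:frac}. Then apply Lemma~\ref{lem:round} for $i=J,\dots,1$ with $L_i=\lceil k2^{-i/2}\rceil$. The result is an integral matching. The relative loss in rounding is at most $\sum_i8\alpha2^{-i/2}/k=O(1/k)$. The number of rounds is $O(k+\sum_iL_i\log^* n)=O(k\log^* n)$.
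\end{proof}

\section{Lower Bound}\label{sec:lb}

We apply the Ramsey argument of~\cite{CHW08} to blocks of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose the algorithm takes $T$ rounds. Let $\ell$ be the largest odd integer at most $1/(8\eps)$, and put $t=\lceil T/\ell\rceil+1$. From the identifiers $1,\dots,n$, form $b=\lfloor n/\ell\rfloor\ge8\eps n-1$ \emph{blocks}, each a path on $\ell$ consecutive identifiers.

Color each set of $2t+1$ blocks as follows. Concatenate the blocks in increasing order, and record whether the last vertex of the middle block is matched to its successor. This does not depend on the rest of the path. By the Ramsey bound of Erd\H{o}s and Rado~\cite{ER52}, there is a number $R$ with $\log^* R=O(t)$ such that any $R$ blocks include a monochromatic family of $8t$ blocks.

Suppose $R\le b/2$. Extract disjoint monochromatic families until they cover at least $b/2$ blocks. Build an $n$-vertex path in which each family appears consecutively and in increasing order. For each block in positions $t+2,\dots,7t$ of a family, either both or neither of its two boundary edges are matched. Since $\ell$ is odd, the block contains an unmatched vertex. So at least $b/4\ge2\eps n-1/4$ vertices are unmatched. A $(1-\eps)$-approximation leaves at most $\eps n+1$ vertices unmatched, which is a contradiction because $\eps n\ge\log n$.

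Hence $R>b/2\ge\log n$. It follows that $t=\Omega(\log^* n)$ and $T\ge(t-2)\ell=\Omega(\eps^{-1}\log^* n)$.
\end{proof}

\end{document}
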